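\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Optimal error bounds for the free probability approximation to the density of states of disordered systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free convolution reproduces seven moments of the density of states of the Anderson model, and its error is usually estimated by the first term of a formal moment expansion. We prove that on the Anderson chain this term bounds the whole error of the averaged return amplitude, at all times and for every noise of finite variance. An analogous bound holds in every dimension. The same term bounds the error of the partition function from below at every temperature, and no even moment is ever overestimated. For the chain with hopping $J$ and Gaussian noise of strength $\sigma$, the largest error in the integrated density of states has exact order $\min\{(\sigma/J)^{2/3},(J/\sigma)^4\}$.
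\end{abstract}

\maketitle

The ensemble-averaged density of states (DOS) of a disordered solid determines its one-electron thermodynamics and enters its optical and transport properties. It is seldom known in closed form, even for the Anderson model~\cite{Anderson}, and sampling it means diagonalizing many large matrices. Free probability offers a shortcut. One splits the Hamiltonian into site energies and hopping, and takes the free convolution of their two spectra~\cite{Chen,Welborn,KimPal}. The result coincides with the coherent potential approximation (CPA)~\cite{Soven,Neu}.

Chen \emph{et al.}~\cite{Chen} measured the error of this approximation by the first moment it gets wrong, which for the Anderson chain is the eighth. They attached to this discrepancy the leading term of a generalized Edgeworth series, but made no claim of convergence and gave no remainder estimate. Such a term does not by itself bound the error in any observable beyond that moment. Here we derive an exact formula for the error and use it to turn the leading term into an inequality with the best possible constant. We also determine the sign of the error on a large class of observables, and its size on the real energy axis at all noise strengths.

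\paragraph{Quantifying the error at finite time and temperature.---}

Let $H=A+B$. The matrix $A$ is diagonal, with independent entries $h_i$ drawn from a law $p$ of mean zero and variance $0<\sigma^2<\infty$. The hopping $B\ne0$ is Hermitian and translation invariant, with zero diagonal. It acts on a $d$-dimensional torus of $N$ sites, or on $\mathbb Z^d$ with finite range. We write $b=Be_0$ for the vector of hopping amplitudes out of site $0$. By \emph{the chain} we mean $\mathbb Z$ with nearest-neighbor hopping $J>0$. This splitting is Scheme~I of Ref.~\cite{Chen}.

Let $\rho_H$ and $\rho_B$ be the DOSs of $H$ and $B$, regarded as probability measures, and let $\rho_\boxplus=p\boxplus\rho_B$. A prefix $\Delta$ denotes the value of a quantity for $\rho_H$ minus its value for $\rho_\boxplus$. When the noise has all moments, the moments $\mu_k$ of the DOS obey
\begin{equation}
\Delta\mu_k=0\ \ (k\le7),\qquad \Delta\mu_8=2\sigma^4\sum_j|b_j|^4 .
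\label{mu8}
\end{equation}
The failure at eighth order is well known~\cite{Blackman,Chen,Welborn}, and we recover (\ref{mu8}) below. On the chain $\Delta\mu_8=4\sigma^4J^4$. (The preprint of Ref.~\cite{Chen} uses half this value; both $(AB)^4$ and $(BA)^4$ occur in $H^8$.)

The averaged return amplitude is $\varphi(t)=\int e^{-i\xi t}d\rho(\xi)$. In terms of it, the Edgeworth estimate says that $\Delta\varphi(t)\sim\Delta\mu_8\,t^8/8!$ as $t\to0$. Our main result holds at all times.

\textbf{Theorem 1.} \emph{For every noise of finite variance and every real $t$,}
\begin{equation}
|\Delta\varphi(t)|\le 2\sigma^4\|b\|^4\,\frac{t^8}{8!}.
\label{general}
\end{equation}
\emph{On the chain,}
\begin{equation}
|\Delta\varphi(t)|\le 4\sigma^4J^4\,\frac{t^8}{8!}=\frac{(\sigma J)^4t^8}{10080}.
\label{chain}
\end{equation}

Both constants are optimal. By (\ref{mu8}), for any bounded noise the ratio of the two sides tends to one as $t\to0$, in (\ref{chain}) on the chain and in (\ref{general}) on the two-site torus. The bounds remain valid when the eighth moment is infinite.

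Fourier inversion transfers them to smooth observables. For example, if both DOSs of the chain are broadened by a Gaussian of standard deviation $\eta$, they differ at every energy by at most $(\sigma J)^4/(96\sqrt{2\pi}\,\eta^9)$.

In imaginary time the leading term is a lower bound.

\textbf{Theorem 2.} \emph{Let $B$ have nonnegative entries and join only even sites to odd sites (a torus is taken to have even sides). Let the noise have all moments, and put $\xi_0=\Delta\mu_9/(9\Delta\mu_8)$. If $f$ is a real polynomial with $f^{(k)}\ge0$ on $\mathbb R$ for all even $k\ge8$, then}
\begin{equation}
\int f\,d\rho_H-\int f\,d\rho_\boxplus\ \ge\ \frac{\Delta\mu_8}{8!}\,f^{(8)}(\xi_0)\ \ge\ 0 .
\label{sign}
\end{equation}
\emph{The same holds for $f(\xi)=e^{-\beta\xi}$ whenever $\E e^{|\beta h_0|}<\infty$.}

This covers nearest-neighbor hopping in every dimension. The free convolution therefore never overestimates an even moment, about any center. For symmetric noise $\xi_0=0$, and the partition function per site is underestimated by at least $\Delta\mu_8\,\beta^8/8!$.

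\paragraph{The free convolution as an effective medium.---}

For $\im z>0$ and a finite positive measure $\rho$, put
\[
G_\rho(z)=\int\frac{d\rho(\xi)}{z-\xi},\qquad L_\rho(z)=\int\log(z-\xi)\,d\rho(\xi),
\]
with the principal logarithm. We abbreviate $G_{\rho_H}$ to $G_H$, and so on. We use three standard facts.

(i) An analytic function $Y$ with $\im Y\le0$ and $i\eta Y(i\eta)\to c<\infty$ as $\eta\to\infty$ is the Cauchy transform of a positive measure of mass $c$. We call $Y$ a \emph{self-energy} of mass $c$. It follows that, for real $x$, the function $1/(z-x-Y(z))$ is the Cauchy transform of a probability measure.

(ii) There is a positive measure $\tau$ of mass $\sigma^2$ with $\omega-1/G_p(\omega)=G_\tau(\omega)$~\cite{Maassen}.

(iii) There are analytic self-maps $\omega_1,\omega_2$ of the upper half-plane, with $\omega_j(i\eta)/(i\eta)\to1$, such that $m:=G_\boxplus(z)=G_p(\omega_1)=G_B(\omega_2)$ and $\omega_1+\omega_2=z+1/m$~\cite{Subord}.

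Define $\Sigma=z-\omega_2$ and $\Gamma_*=z-\omega_1$. Facts (ii) and (iii) give
\begin{equation}
1/m=z-\Sigma-\Gamma_*,\qquad \Sigma=G_\tau(z-\Gamma_*).
\label{cpa}
\end{equation}
Thus the coherent potential $\Sigma$ is a self-energy of mass $\sigma^2$.

Let $D$ be diagonal, with each entry either a real constant or $\Sigma(z)$. Let $R(D)$ be the inverse of $z-B-D$ after site $0$ has been deleted, and put $\Gamma(D)=b^\dagger R(D)b$. Schur's formula reads
\begin{equation}
\left[(z-B-D)^{-1}\right]_{00}=\frac1{z-D_0-\Gamma(D)} .
\label{schur}
\end{equation}
Comparison with (\ref{cpa}) shows that $\Gamma_*=\Gamma(\Sigma)$.

The resolvent $R(D)$ comes from a true Hamiltonian. Write $\Sigma=\sigma^2G_\theta$ with $\theta$ a probability measure. To each remaining site with $D_j=\Sigma$, attach a copy of $L^2(\theta)$ on which the Hamiltonian is multiplication by $x$. Couple the site to the constant function $1$ with amplitude $\sigma$, and call the resulting self-adjoint operator $\tilde H$. The equation $(z-\tilde H)(\psi,\zeta)=(b,0)$ gives $\zeta_j=\sigma\psi_j/(z-x)$, and so
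\begin{equation}
\psi=R(D)b,\qquad \int\zeta_j\,d\theta=\Sigma\psi_j/\sigma .
\label{dilation}
\end{equation}
The same elimination shows that $R(D)$ is the compression of $(z-\tilde H)^{-1}$ to the lattice. In particular $\Gamma(D)$ is a self-energy.

\paragraph{An exact formula for the error.---}

We pass from the effective medium to the random lattice one site at a time, in the manner of Lindeberg~\cite{Lindeberg}. Consider a finite torus. The derivative of $\Tr\log(z-B-D)$ with respect to $D_0$ is minus the quantity (\ref{schur}). Replacing $D_0=\Sigma$ by $h_0$ and averaging over $h_0$ therefore changes this trace by $\Psi(\Gamma(D))$, where
\[
\Psi(y)=L_p(z-y)-\log(z-\Sigma-y),\qquad \im y\le0 .
\]
Let $\chi_j$ be independent indicators of mean $s$, independent of the noise, and put $D^s_j=\chi_jh_j+(1-\chi_j)\Sigma$. By translation invariance, the derivative of $N^{-1}\E\Tr\log(z-B-D^s)$ in $s$ is $\E\Psi(\Gamma(D^s))$. Hence
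\begin{equation}
L_H(z)-L_B(z-\Sigma)=\int_0^1\E\Psi(\Gamma(D^s))\,ds .
\label{torus}
\end{equation}

On the chain we instead replace the sites of an open segment from left to right. Each site then sees random energies on its left and the uniform medium on its right. Let the segment grow. Strong resolvent convergence, and the continuity of $\Psi$ on the compact set $\{\im y\le0,\ |y|\le2J^2/\im z\}$, give
\begin{equation}
L_H(z)-L_B(z-\Sigma)=\E\Psi(\gamma+\Gamma_+).
\label{line}
\end{equation}
Here $\Gamma_+$ is $J^2$ times the corner entry of the resolvent of a random half-line, and $\gamma=\Gamma_*/2$ is the same quantity for a half-line with potential $\Sigma$. The derivation of (\ref{line}) also works with $0$ in place of $\Sigma$.

The free convolution satisfies the companion identity
\begin{equation}
L_\boxplus(z)-L_B(z-\Sigma)=\Psi(\Gamma_*).
\label{free}
\end{equation}
Indeed, by (iii) and (\ref{cpa}) both sides have derivative $m\Sigma'$, and both vanish as $z\to i\infty$. Subtraction yields
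\begin{equation}
\Delta L(z)=\Eb\left[\Psi(\Gamma_*+\delta)-\Psi(\Gamma_*)\right].
\label{diff}
\end{equation}
On a torus, $\delta=\Gamma(D^s)-\Gamma_*$ and $\Eb$ includes the uniform average over $s$. On the chain, $\delta=\Gamma_+-\gamma$ and $\Eb=\E$.

Self-consistency makes $\Gamma_*$ a critical point of $\Psi$. By (ii) and (\ref{cpa}),
\[
\Psi'(y)=\frac{G_p(z-y)}{z-\Sigma-y}\left[G_\tau(z-\Gamma_*)-G_\tau(z-y)\right].
\]
Integrating along $y_u=\Gamma_*+u\delta$, we obtain the exact formula
\begin{equation}
\Delta L(z)=-\Eb\,\delta^2\!\int_0^1\!u\,du\!\int\! d\tau(x)\!\int\! dp(x')\,\Pi ,
\label{exact}
\end{equation}
where
\begin{align*}
\Pi^{-1}={}&(z-\Gamma_*-x)(z-y_u-x)\\
&\times(z-y_u-x')(z-y_u-\Sigma).
\end{align*}
Since $y_u$ is a convex combination of self-energies, $\Pi$ is a product of four Cauchy transforms of probability measures.

For bounded noise on a torus, $\Pi=z^{-4}+O(z^{-5})$ and $\delta=z^{-2}\sum_j|b_j|^2\chi_jh_j+O(z^{-3})$. Thus $\Delta L=-\sigma^4\sum_j|b_j|^4/(4z^8)+O(z^{-9})$, which is (\ref{mu8}). The first $k$ moments of either DOS depend only on the first $k$ moments of $p$, and these can be matched by a finitely supported law. They are also the same on $\mathbb Z^d$ as on large tori. So (\ref{mu8}) holds in the generality stated.

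\paragraph{The upper bound in real time.---}

We now prove Theorem~1. Define $\check F$ by
\[
F(z)=-i\int_0^\infty e^{izt}\check F(t)\,dt .
\]
Products of functions of $z$ become convolutions in $t$, up to a factor $-i$. The transform of $G_\rho$ is $\int e^{-i\xi t}d\rho$, which has modulus at most one for a probability measure. Therefore, for every realization,
\begin{equation}
|\check\Pi(t)|\le t^3/3! .
\label{Pi}
\end{equation}

It remains to bound $\check\delta$. Put $r=R(\Sigma)b$. The resolvent identity gives
\[
\delta=b^\dagger R(D^s)\,v,\qquad v_j=\chi_j(h_j-\Sigma)r_j .
\]
The transform of $R(D^s)$ is a compression of $e^{-it\tilde H}$, so its norm is at most one. Hence
\begin{equation}
|\check\delta(t)|\le\|b\|\int_0^t\|\check v(t')\|\,dt' .
\label{duhamel}
\end{equation}
Put $q=\Sigma r$. Both $r$ and $q$ are deterministic and $h_j$ is centered, so at fixed $s$
\begin{equation}
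\E\|\check v(t)\|^2=s\left(\sigma^2\|\check r(t)\|^2+\|\check q(t)\|^2\right).
\label{two}
\end{equation}

The two terms are controlled together by conservation of probability. Take $D=\Sigma$ in (\ref{dilation}). The state $e^{-it\tilde H}(b,0)$ has norm $\|b\|$. Its lattice component is $\check r(t)$, and its component along the attached constant functions is $\check q(t)/\sigma$. These components are orthogonal, so (\ref{two}) is at most $s\sigma^2\|b\|^2$. Averaging over $s$ and applying Minkowski's inequality to (\ref{duhamel}), we find
\begin{equation}
\Eb|\check\delta(t)|^2\le K^2t^2,\qquad K^2=\tfrac12\sigma^2\|b\|^4 .
\label{K}
\end{equation}
On the chain the same argument applies to one half-line, with $s=1$ and with $b$ replaced by $Je_1$. It gives (\ref{K}) with $K^2=\sigma^2J^4$.

By the Cauchy--Schwarz inequality,
\[
\Eb\,(|\check\delta|*|\check\delta|)(t)\le K^2\int_0^t t'(t-t')\,dt'=K^2t^3/3! .
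\]
The measure $u\,du\,d\tau\,dp$ in (\ref{exact}) has mass $\sigma^2/2$. Convolving with (\ref{Pi}), we conclude that $\Delta L$ has a transform $\ell$ with
\[
|\ell(t)|\le\tfrac12\sigma^2K^2\,t^7/7! .
\]
These bounds also justify the interchanges of integration.

Since $\Delta G=\partial_z\Delta L$, uniqueness of the Laplace transform gives $\Delta\varphi(t)=it\,\ell(t)$ for almost every $t>0$. By continuity and complex conjugation,
\[
|\Delta\varphi(t)|\le4\sigma^2K^2\,t^8/8!
\]
for all real $t$. This is (\ref{chain}) on the chain and (\ref{general}) on a torus.

Finally, the DOSs of growing tori converge weakly to those on $\mathbb Z^d$~\cite{PasturFigotin}, and $\boxplus$ is weakly continuous~\cite{BV}. So (\ref{general}) holds on $\mathbb Z^d$ as well. \hfill$\square$

\paragraph{The sign of the error.---}

To prove Theorem~2, we first show that the left side of (\ref{sign}) is nonnegative for polynomial $f$. As above, we may assume a finite torus and a noise supported on a finite set $X$. The idea is to give each site its own law and to show that the CPA is convex along directions that lead to deterministic potentials.

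Let $p_i$ be laws on $X$ with means $a_i$. Define $\tau_i$ by $\omega-1/G_{p_i}(\omega)=a_i+G_{\tau_i}(\omega)$. The inhomogeneous CPA equations are
\begin{equation}
\Sigma_i=a_i+G_{\tau_i}(z-\Gamma_i),\qquad \Gamma_i=b_i^TR_ib_i .
\label{inhom}
\end{equation}
Here $b_i=Be_i$, $\Sigma=\operatorname{diag}(\Sigma_j)$, and $R_i$ is the inverse of $z-B-\Sigma$ with site $i$ deleted.

We solve (\ref{inhom}) in formal series in $1/z$, by iteration from $\Sigma_i=a_i$. A change of order $z^{-n}$ in one iterate changes the next by $O(z^{-n-4})$. So there is a unique formal solution, and its coefficients are polynomials in the weights of the $p_i$. By (i), each iterate is $a_i$ plus a self-energy.

Equations (\ref{inhom}) say that the CPA functional~\cite{Functional}
\begin{align*}
\Phi={}&\Tr\log(z-B-\Sigma)\\
&+\sum_i\left[L_{p_i}(z-\Gamma_i)-\log(z-\Sigma_i-\Gamma_i)\right]
\end{align*}
is stationary in the variables $\Sigma_i$ and $\Gamma_i$. At the solution, therefore, $\partial_z\Phi=\Tr(z-B-\Sigma)^{-1}$. Define
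\[
P(p_1,\dots,p_N)=\Res f\,\partial_z\Phi ,
\]
where $\Res$ extracts the coefficient of $1/z$. If every $p_i$ equals $p$, then $P=N\int f\,d\rho_\boxplus$. If every $p_i$ is a point mass at some $h_i$, then $P=\Tr f(H)$.

Fix $i$ and replace $p_i$ by $[1+\alpha(x-a_i)]\,p_i$, which is a probability law for small $|\alpha|$. This is the tilt used in stochastic localization~\cite{Eldan}. Dots will denote derivatives in $\alpha$ at $\alpha=0$. Put $g_i=G_{p_i}(z-\Gamma_i)$ and
\[
U_i=G_{\tau_i}(z-\Gamma_i),\qquad c_j=\int\frac{d\tau_j(x)}{(z-\Gamma_j-x)^2}.
\]
Also put $T_{jl}=\partial\Gamma_j/\partial\Sigma_l$. This equals $(R_jb_j)_l^2$ for $l\ne j$ and vanishes for $l=j$.

By stationarity, $\partial_\alpha\Phi=\int\log(z-\Gamma_i-x)(x-a_i)\,dp_i$, where only $\Gamma_i$ depends on $\alpha$. The definition of $\tau_i$ gives
\[
\int\frac{x-a_i}{z-\Gamma_i-x}\,dp_i(x)=g_iU_i ,
\]
so $\ddot\Phi=-g_iU_i\dot\Gamma_i$. Differentiating (\ref{inhom}) gives
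\[
\dot\Sigma_j=\delta_{ij}U_i/g_i+c_j\dot\Gamma_j,\qquad \dot\Gamma=T\dot\Sigma .
\]
With $c=\operatorname{diag}(c_j)$, and using $T_{ii}=0$, we arrive at
\begin{equation}
-\ddot\Phi=U_i^2\sum_{n\ge1}\left[(Tc)^nT\right]_{ii}.
\label{loops}
\end{equation}

Every term here is positive in the following sense. Let $\cP_k$ be the cone of formal series that agree, to any prescribed order, with some $\int(z-x)^{-k}d\kappa(x)$, where $\kappa\ge0$ has compact support. Feynman's identity writes $(z-x)^{-k}(z-x')^{-l}$ as a beta-distributed average over $u$ of $[z-ux-(1-u)x']^{-k-l}$. Hence $\cP_k\cP_l\subset\cP_{k+l}$.

Apply (i) to the iterates of (\ref{inhom}). It shows that $\cP_1$ contains $(z-\Gamma_j-x)^{-1}$ for real $x$. It also shows that $\cP_1$ contains every diagonal entry of the inverse of $z-B-\Sigma$ with any set of sites deleted. In particular $U_i\in\cP_1$ and $c_j\in\cP_2$.

Repeated use of Schur's formula gives the expansion in self-avoiding paths~\cite{Feenberg}
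\[
(R_jb_j)_l=\sum_{j=j_0,\dots,j_n=l}\ \prod_{k=1}^nB_{j_kj_{k-1}}\left[R_{j_0\dots j_{k-1}}\right]_{j_kj_k},
\]
where the subscripts of $R$ list the deleted sites. Since $B$ has nonnegative entries, a path of length $n$ contributes an element of $\cP_n$. All paths from $j$ to $l$ have the same parity. So $T_{jl}$ is a sum of elements of cones $\cP_k$ with $k\ge2$ even. Each term of (\ref{loops}) contains $U_i^2$, at least two factors $T$, and at least one factor $c$. It is therefore a sum of elements of cones $\cP_k$ with $k\ge8$ even.

If $F=\int(z-x)^{-k}d\kappa$ with such a $k$, then
\[
-\Res f\,\partial_zF=\frac1{(k-1)!}\int f^{(k)}d\kappa\ge0 .
\]
Only finitely many orders in $1/z$ matter for a polynomial $f$. Hence $\ddot P\ge0$.

A maximum principle now compares the CPA with the true average. For $\epsilon>0$ let
\[
Q=P-\E\Tr f(H)+\epsilon\sum_ia_i^2 ,
\]
where the $h_i$ are independent with laws $p_i$. The middle term is affine in each $p_i$. If $p_i$ is not a point mass, then $\ddot Q\ge2\epsilon\operatorname{Var}(p_i)^2>0$ along its tilt, so $Q$ is not maximal. The maximum of $Q$ over the compact set of all $(p_1,\dots,p_N)$ is thus attained at point masses, where $Q\le\epsilon N\max_Xx^2$. Letting $\epsilon\to0$ gives $P\le\E\Tr f(H)$. Taking all $p_i=p$ proves the nonnegativity.

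Next, subtract from $f$ the terms of degree $8$ and $9$ in its Taylor expansion at $\xi_0$. The remainder still satisfies the hypothesis, because the convex function $f^{(8)}$ lies above its tangent. By (\ref{mu8}), the two DOSs differ on $(\xi-\xi_0)^8$ by $\Delta\mu_8$. They differ on $(\xi-\xi_0)^9$ by $\Delta\mu_9-9\xi_0\Delta\mu_8=0$. This proves (\ref{sign}) for polynomials.

The Taylor polynomials of $e^x$ of even degree are positive on $\mathbb R$. So those of $e^{-\beta\xi}$ satisfy the hypothesis, and they are dominated by $2\cosh\beta\xi$. This function is integrable for $\rho_H$, since the ordered eigenvalues of $H$ and $A$ differ by at most $\|B\|$. It is then integrable for $\rho_\boxplus$, whose even moments are no larger. Dominated convergence completes the proof. \hfill$\square$

\paragraph{The Anderson chain at all noise strengths.---}

The exact formulas also reach the real axis, with no broadening. Let $\cN(E)=\rho((-\infty,E])$ be the integrated DOS, and let $d_K=\sup_E|\Delta\cN(E)|$.

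\textbf{Theorem 3.} \emph{On the chain, $d_K\le2(\sigma/J)^{2/3}$ for every noise of finite variance. For Gaussian noise there are absolute constants $c,C>0$ such that, for all $\sigma/J>0$,}
\begin{equation}
c\le\frac{d_K}{\min\{(\sigma/J)^{2/3},(J/\sigma)^4\}}\le C .
\label{rates}
\end{equation}

The proof consists of four estimates. We set $J=1$, and write $S(\omega)=\sqrt{\omega^2-4}$ for the branch on $\mathbb C\setminus[-2,2]$ with $S\sim\omega$ at infinity. Then $G_B=1/S$, and (\ref{cpa}) becomes
\begin{equation}
1/m=S(z-\Sigma),\quad \omega_1=\Sigma+S(z-\Sigma),\quad \Sigma=G_\tau(\omega_1).
\label{cpa1}
\end{equation}
At points of continuity, $\im L(E+i0)=\pi[1-\cN(E)]$. The symbols $c$ and $C$ denote absolute constants that may change from line to line.

\emph{(a) Upper bound at weak noise.} Put $w=3\sigma^{4/3}$. We may assume $w\le1$, since otherwise $2\sigma^{2/3}>1$. Let $z=E+i\eta$ with $|E|\le2-w$. We use two elementary bounds. For $\im\omega>0$ and $|\operatorname{Re}\omega|\le2-w/2$,
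\[
\im S(\omega)\ge\sqrt{4-(\operatorname{Re}\omega)^2}\ge\sqrt w .
\]
For $\im\omega>0$, Taylor's theorem gives
\begin{equation}
|L_p(\omega)-\log\omega|\le\frac{\sigma^2}{2(\im\omega)^2}.
\label{taylor}
\end{equation}
Equation (\ref{line}) with $0$ in place of $\Sigma$ says that $L_H(z)-L_B(z)=\E[L_p(\omega)-\log\omega]$, where $\omega=[z+S(z)]/2-\Gamma_+$. Since $\im\omega\ge\sqrt w/2$, we get $|L_H-L_B|\le2\sigma^2/w$.

Whenever $|\Sigma|\le w/2$, (\ref{cpa1}) gives $\im\omega_1\ge\sqrt w/2$, and hence $|\Sigma|\le2\sigma^2/\sqrt w<w/2$. As $\Sigma$ is continuous and vanishes for $\eta\to\infty$, these bounds hold for all $\eta>0$. By (\ref{free}), $L_\boxplus(z)-L_B(z)$ is the sum of the three terms
\begin{gather*}
L_B(z-\Sigma)-L_B(z),\qquad L_p(\omega_1)-\log\omega_1,\\
\log\omega_1-\log(\omega_1-\Sigma).
\end{gather*}
Their moduli are at most $2\sigma^2/w$, $2\sigma^2/w$ and $4\sigma^2/w$, respectively.

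Thus on $|E|\le2-w$, the functions $\cN_H$ and $\cN_\boxplus$ lie within $2\sigma^{2/3}/(3\pi)$ and $8\sigma^{2/3}/(3\pi)$ of $\cN_B$. For $E<-2+w$ we use monotonicity and $\cN_B(-2+w)\le\sqrt w/2$. Both functions then lie between $0$ and $[\sqrt3/2+8/(3\pi)]\sigma^{2/3}$. The upper edge is treated in the same way. This proves $d_K\le2\sigma^{2/3}$.

From now on the noise is Gaussian.

\emph{(b) Lower bound at weak noise.} The free convolution misses the tail that forms at the band edge on the scale $\sigma^{4/3}$~\cite{Edge}. Put $w=5\sigma^{4/3}\le1$. Let $p'$ be the law of $h\,\mathbf 1\{|h|\le\sqrt w/4\}$. It is centered, and its measure $\tau'$ has mass at most $\sigma^2$ and support in $[-\sqrt w/4,\sqrt w/4]$.

Let $z\in\mathbb C$ lie at distance more than $w$ from $[-2,2]$, and let $|\Sigma|\le w/2$. Then $|S(z-\Sigma)|\ge\sqrt w$, so
\[
\left|G_{\tau'}\big(\Sigma+S(z-\Sigma)\big)\right|\le4\sigma^2/\sqrt w<w/2 .
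\]
By Rouch\'e's theorem, (\ref{cpa1}) for $p'$ has a unique and simple solution in this disk. The solution is analytic in $z$, is real for real $z$, and equals the coherent potential for large $\im z$. Hence $p'\boxplus\rho_B$ has no mass outside $[-2-w,2+w]$. Free convolution with a fixed measure does not increase the uniform distance between distribution functions~\cite{BV}. Therefore
\[
\cN_\boxplus(-2-6\sigma^{4/3})\le\Pr(|h|>\sqrt w/4)\le2e^{-c\sigma^{-2/3}} .
\]

Now cut the chain into blocks of $n=\lceil\sigma^{-2/3}\rceil$ sites, separated by single sites. The normalized ground state $\psi$ of $B$ on a block has energy at most $-2+\pi^2\sigma^{4/3}$. Its potential energy is a centered Gaussian of variance $\sigma^2\sum_j\psi_j^4\ge\sigma^2/n\ge\sigma^{8/3}/2$. So with probability at least $c$, $\langle\psi,H\psi\rangle<-2-6\sigma^{4/3}$. The trial states of different blocks are orthogonal and are not coupled by $H$. The min--max principle gives
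\[
\cN_H(-2-6\sigma^{4/3})\ge c/(n+1)\ge c\,\sigma^{2/3}/3 .
\]
Thus $d_K\ge c\,\sigma^{2/3}$ for all $\sigma$ below an absolute constant.

\emph{(c) Lower bound at moderate and strong noise.} Take $z=i\eta$ with $\epsilon=(1+\sigma)/\eta\le1/2$. If $\im a\le0$, then
\begin{equation}
\left|\frac z{z-a}\right|\le1,\qquad\left|\frac z{z-a}-1\right|\le\frac{|a|}\eta .
\label{elem}
\end{equation}
The half-line recursions are $\Gamma_+=1/(z-h_1-\Gamma_+')$ and $\gamma=1/(z-\Sigma-\gamma)$, where $\Gamma_+'$ has the law of $\Gamma_+$. They give
\[
\delta=\Gamma_+\gamma\,(h_1-\Sigma+\delta'),\qquad\delta'=\Gamma_+'-\gamma .
\]
Here $|\Gamma_+|,|\gamma|\le1/\eta$ and $|\Sigma|\le\sigma\epsilon$. Taking norms in the probability space, we get first $\|\delta\|_2\le C\sigma/\eta^2$, and then $\|z^2\delta-h_1\|_2\le C\sigma\epsilon$ by (\ref{elem}). Also by (\ref{elem}),
\[
|z^4\Pi-1|\le C(|x|+|x'|+1+\sigma)/\eta .
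\]
Expanding (ii) at infinity gives $\int x^2d\tau=\E h^4-\sigma^4=2\sigma^4$, so $\int|x|\,d\tau\le\sqrt2\,\sigma^3$. Inserting these estimates in (\ref{exact}) gives, uniformly in $\sigma$,
\[
\Delta L(i\eta)=-\frac{\sigma^4}{2\eta^8}\,[1+O(\epsilon)] .
\]
On the other hand, integration by parts gives
\[
\left|\Delta L(i\eta)-\Delta L(2i\eta)\right|\le\int\frac{\eta\,|\Delta\cN(\xi)|\,d\xi}{|i\eta-\xi||2i\eta-\xi|}\le\pi d_K .
\]
Choosing $\epsilon$ to be a small absolute constant, we find $d_K\ge c\,\sigma^4/(1+\sigma)^8$ for every $\sigma$.

\emph{(d) Upper bound at strong noise.} Let $\sigma\ge5$ and $\im z>0$. From $G_p(\omega)=-i\int_0^\infty e^{i\omega t-\sigma^2t^2/2}dt$ we have $|G_p|\le2/\sigma$ and $|G_p'|\le1/\sigma^2$. In particular $|1/m|\ge\sigma/2$. Since $1/m=1/\gamma-\gamma$ and $|\gamma|\le1$, it follows that $|\gamma|\le4/\sigma$.

At fixed $\Gamma_+'$, the bracket in (\ref{diff}) is a bounded analytic function of $h_1$ in the lower half-plane. We shift its contour to $\im h_1=-\sigma$, as in Ref.~\cite{EdwardsThouless}. This multiplies the modulus of the Gaussian weight by $e^{1/2}$. On the new contour $|\Gamma_+|\le1/\sigma$, so $|\delta|\le5/\sigma$ and $|1/m-u\delta|\ge\sigma/4$. Consequently
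\[
|\Psi''(y_u)|=\left|G_p'(z-y_u)+(1/m-u\delta)^{-2}\right|\le17/\sigma^2 .
\]
Since $\Psi'(\Gamma_*)=0$, Taylor's theorem gives $|\Delta L(z)|\le C\sigma^{-4}$ throughout the upper half-plane. Letting $\im z\downarrow0$ gives $d_K\le C\sigma^{-4}$. Estimates (a)--(d) together prove (\ref{rates}). \hfill$\square$

\paragraph{Comparison with other results.---}

The moment analysis of Ref.~\cite{Chen} was developed into a theory of partial freeness~\cite{Partial} and extended to other lattices~\cite{Welborn}. Those works identify the first nonzero Taylor coefficient of $\Delta\varphi$ at $t=0$. Theorem~1 controls the whole function, and to our knowledge it is the first bound to do so with the optimal constant.

Mode counting on long Gaussian chains agrees so well with the CPA that the CPA was suggested to be exact there~\cite{Avgin}. The eighth moment already rules this out. Theorem~3 gives the order of the discrepancy at every noise strength.

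Other controlled results rely on a small parameter. The CPA becomes exact in the limit of infinite coordination number~\cite{Vlaming}. At weak disorder, local laws compare the resolvent with the self-consistent Born approximation in $d\ge2$~\cite{BDH} and $d\ge3$~\cite{YangYin}. These local laws resolve much finer energy scales than Theorem~1, and we do not recover them. Our bounds need no small parameter. Interpolation between commuting and free variables also underlies the bounds of Ref.~\cite{BBvH} for Gaussian matrices.

The closest relative of Theorem~2 is Hein\"avaara's inequality~\cite{Heinavaara}. For compactly supported laws and $f^{(4)}\ge0$, it states that the average of $f$ under the classical convolution is at least its average under the free convolution. That result compares two approximations to $\rho_H$ with each other. Theorem~2 compares one of them with $\rho_H$ itself, where the discrepancy begins four orders later.

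Two questions remain open here. For nearest-neighbor hopping in $d\ge2$, the constant in (\ref{general}) is $2d$ times $\Delta\mu_8$, and we have not shown that this factor can be removed as it is on the chain. We also do not know whether $f^{(8)}\ge0$ alone fixes the sign of the error on the chain.

In conclusion, the error of the free convolution for the Anderson model is given exactly by (\ref{exact}), which is quadratic in the deviation of a site's environment from the effective medium. On the chain, the eighth-order Edgeworth term is an upper bound on this error at all real times. For symmetric noise with finite exponential moments, it is a lower bound at all imaginary times. For Gaussian noise, the error in the integrated DOS vanishes as $(\sigma/J)^{2/3}$ at weak noise and as $(J/\sigma)^4$ at strong noise, and neither exponent can be improved.

\end{document}
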